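\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{construction}{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\exlin}{ex_{lin}}

\title[The linear Tur\'an number of the sail]{A short proof for the exact linear Tur\'an number of the sail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triple system is \emph{linear} if no pair of vertices lies in two of its triples. The \emph{sail} is the linear triple system formed by three triples through a common vertex and a fourth triple that avoids this vertex and meets the other three.

Ergemlidze, Gy\H{o}ri and Methuku proved that for $k\ge 3$ the largest sail-free linear triple systems on $3k+1$ vertices have $k^2+1$ triples, and they described all of them.

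We give a short, self-contained proof of their theorem, including the description of the extremal systems. It rests on counting the non-adjacent pairs between a largest neighborhood and its complement.
\end{abstract}

\maketitle

\section{Introduction}

A hypergraph is \emph{$r$-uniform} if all its hyperedges have $r$ vertices, and \emph{linear} if no pair of vertices lies in two hyperedges. A \emph{triple system} is a $3$-uniform hypergraph. Given an $r$-uniform hypergraph $F$, consider the $F$-free linear $r$-uniform hypergraphs on $n$ vertices. Those with the most hyperedges are called \emph{extremal}, and their number of hyperedges is the \emph{linear Tur\'an number} $\exlin(n,F)$. The best known result of this kind is the theorem of Ruzsa and Szemer\'edi \cite{RSz} that $\exlin(n,F)=o(n^2)$ for the triangle $F=\{123,345,561\}$. Longer cycles were treated by Collier-Cartaino, Graber and Jiang \cite{CGJ}.

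The \emph{$r$-fan} $F^r$ is the linear $r$-uniform hypergraph formed by $r$ hyperedges through a common vertex and one more hyperedge that avoids this vertex and meets each of them. The $3$-fan is known as the \emph{sail}. Mubayi and Pikhurko \cite{MP} found the ordinary Tur\'an number of $F^r$ for large $n$. In the linear setting, F\"uredi and Gy\'arf\'as \cite{FG} proved that $\exlin(n,F^r)\le n^2/r^2$, a bound attained only by transversal designs. For the sail they obtained $\exlin(3k,F^3)=k^2$ and $\exlin(3k+2,F^3)=k^2+k$, together with the extremal hypergraphs.

The last residue class was settled by Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM}. Theirs is the only proof we know of, and the purpose of this paper is to give a simpler one.

\begin{thm}[Ergemlidze, Gy\H{o}ri and Methuku]\label{main}
For every $k\ge 3$ we have $\exlin(3k+1,F^3)=k^2+1$, and the extremal hypergraphs are exactly those of Constructions \ref{c1}--\ref{c4}.
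\end{thm}

The constructions are those of \cite{EGM}, put into a common form. Let $U$, $Z$ and $\{a,b,c\}$ be disjoint sets of sizes $2k$, $k-2$ and $3$. Let $G$ be a graph on $U$ whose edges are properly colored by the elements of $Z\cup\{a,b,c\}$, so that each color in $Z$ forms a perfect matching. Let $D$ be the spanning subgraph formed by the colors $a,b,c$. A vertex \emph{sees} a color if it lies on an edge of that color. Take the hyperedge $xyp$ for each edge $xy$ of $G$, where $p$ is its color, and complete the hypergraph in one of two ways.

\begin{itemize}
\item \emph{Type A.} The graph $D$ is $2$-regular. Add the hyperedge $abc$.
\item \emph{Type B.} Two vertices $a'$ and $c'$ have degree $1$ in $D$ and see $a$ and $c$, respectively, and all other vertices have degree $2$ in $D$. Add the hyperedges $a'bc$ and $abc'$.
\end{itemize}
Either way we get a linear triple system with $3k+1$ vertices and $k^2+1$ hyperedges. In type B, one component of $D$ is a path from $a'$ to $c'$ and the others are cycles.

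\begin{construction}\label{c1}
Type B, where $G$ is $K_{k,k}$ minus the edge $a'c'$, with parts $X\ni a'$ and $Y\ni c'$. Exactly one edge $x'y'$ has color $b$, where $x'\in X$ and $y'\in Y$. This edge lies on the path of $D$ from $a'$ to $c'$, and $a'y',c'x'\notin D$.
\end{construction}

\begin{construction}\label{c2}
Type A, where $G=K_{k,k}$ and any three consecutive edges of $D$ have three different colors. (The cycles of $D$ then have lengths divisible by $6$, so $3$ divides $k$.)
\end{construction}

\begin{construction}\label{c3}
Type A, where $k=3$ and $D$ consists of two triangles.
\end{construction}

\begin{construction}\label{c4}
Type B, where $k=3$ and $D$ consists of a triangle and a path with two edges. Write $x'y'$ for the edge of color $b$ in the triangle, with $x'$ seeing $c$ and $y'$ seeing $a$. We require $a'x',c'y'\notin G$.
\end{construction}

\begin{remark}
The $2$-factor called $B_0$ in \cite{EGM} is $D+a'c'$ in Construction \ref{c1} and $D$ in Construction \ref{c2}. In Construction \ref{c4}, our $a',c',y',x'$ are the vertices $y_2,y_3,x_2,x_3$ of \cite{EGM}, and our requirement leaves exactly the three perfect matchings listed there. The condition $k\ge3$, which \cite{EGM} states in the constructions, is necessary; see the comment after Claim \ref{maxdeg}.
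\end{remark}

The main task is to show that an extremal hypergraph has type A or B. In \cite{EGM} this is done by estimating degree deficiencies, with separate arguments for paths, triangles, $4$-cycles, matchings and stars outside a largest neighborhood. We count non-adjacent pairs instead. There is an exact formula for their number, and three vertices turn out to account for all of them. This count, and in particular the bound \eqref{star}, replaces Lemma 2 and Claims 2 and 6--9 of the arXiv version of \cite{EGM}. We also analyze the two types together and verify the four constructions in one argument.

Several steps come from the earlier papers. Claim \ref{maxdeg} is the argument of \cite{FG}, as used in \cite{EGM}. From \cite{EGM} we keep the division into two cases, the degree sum \eqref{degsum}, the idea of excluding a large star by changing the base vertex, and the outline of Section \ref{identify}, including the count in Claim \ref{shape}. All of these are proved below.

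\medskip
\noindent\textit{Notation.} Two distinct vertices are \emph{adjacent} if some hyperedge contains both. We write $N(x)$ for the set of vertices adjacent to $x$, and $d(x)$ for the number of hyperedges through $x$. In a linear triple system $\abs{N(x)}=2d(x)$. If a hyperedge lies in $N(x)$, then by linearity three different hyperedges join $x$ to its vertices, and we have a sail. Every sail arises in this way. So a linear triple system is sail-free if and only if
\begin{equation}\label{free}
\text{no vertex is adjacent to all three vertices of a hyperedge.}
\end{equation}

Section \ref{upper} shows that the constructions are the only candidates with more than $k^2$ hyperedges. Section \ref{lower} completes the proof by checking that they are sail-free and that one exists for every $k\ge3$.

\section{Proof of Theorem \ref{main}}\label{upper}

Let $H$ be a sail-free linear triple system with $3k+1$ vertices and $m\ge k^2+1$ hyperedges.

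\begin{claim}\label{maxdeg}
$H$ has maximum degree $k$.
\end{claim}

\begin{proof}
If all degrees are less than $k$, then $m\le(3k+1)(k-1)/3<k^2$. Suppose that the maximum degree is $d(x)=k+j$ with $j\ge1$. By \eqref{free}, every hyperedge contains one of the $k+1-2j$ vertices outside $N(x)$. Hence $m\le(k+j)(k+1-2j)\le(k+j)(k-j)<k^2$.
\end{proof}

This did not use $k\ge 3$. It gives $3(k^2+1)\le k(3k+1)$, so no such $H$ exists for $k\le2$.

Call a vertex \emph{full} if it has degree $k$. Fix a full vertex $v$ with as few non-full neighbors as possible, and put
\[
U=N(v),\qquad S=V(H)\setminus U .
\]
Then $\abs U=2k$, $\abs S=k+1$, and every hyperedge meets $S$.

\begin{definition}[Gap]
A \emph{gap} is a pair of non-adjacent vertices, one in $S$ and one in $U$.
\end{definition}

\begin{lemma}\label{gaps}
If $S$ contains exactly $q$ hyperedges, then there are at most $2k-2+2q$ gaps, with equality only if $m=k^2+1$.
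\end{lemma}

\begin{proof}
Each of the other $m-q$ hyperedges covers exactly two pairs between $S$ and $U$. So the number of gaps is $2k(k+1)-2(m-q)$.
\end{proof}

In each of the following two cases we show that $m=k^2+1$ and find three vertices $a,b,c\in S$ that together meet every gap.

\subsection{Case 1: \texorpdfstring{$S$}{S} contains a hyperedge}

Call this hyperedge $abc$. By \eqref{free}, every vertex of $U$ forms a gap with one of $a,b,c$. This gives $2k$ gaps.

A vertex of $S$ has at most $2k=\abs U$ neighbors, so it lies in at least as many gaps as it has neighbors in $S$. Each of the other $q-1$ hyperedges in $S$ has at least two vertices outside $\{a,b,c\}$ and gives each of them two neighbors in $S$. This yields $4(q-1)$ further gaps. By Lemma \ref{gaps},
\[
2k+4(q-1)\le 2k+2(q-1).
\]
So $q=1$ and equality holds. Thus $m=k^2+1$ and every gap meets $\{a,b,c\}$.

\subsection{Case 2: \texorpdfstring{$S$}{S} contains no hyperedge}

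Now there are at most $2k-2$ gaps. Let $t$ be the number of adjacent pairs in $S$. Then $t$ hyperedges have one vertex in $U$ and the others have two, so
\begin{equation}\label{degsum}
2m-t=\sum_{x\in U}d(x)\le 2k^2 .
\end{equation}
In particular $t\ge2$.

If $x,y\in S$ are adjacent, then by \eqref{free} each hyperedge through $y$ contains at most one common neighbor of $x$ and $y$. So they have at most $k$ common neighbors, and at least $k$ gaps meet $\{x,y\}$. Two disjoint adjacent pairs in $S$ would therefore give $2k$ gaps, which is too many. Hence some vertex $b\in S$ has $\ell\ge2$ neighbors in $S$.

Let $s$ be the number of hyperedges that meet $S$ in $b$ alone. Then $b$ has $\ell+2s$ neighbors in $U$. By \eqref{free}, each of its $\ell$ neighbors in $S$ forms a gap with some vertex of each of these $s$ hyperedges. So the number of gaps that contain $b$ or one of these $\ell$ vertices is at least
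\begin{equation}\label{star}
(2k-\ell-2s)+\ell s=2k-2+(\ell-2)(s-1).
\end{equation}

\begin{claim}\label{two}
$\ell=2$.
\end{claim}

\begin{proof}
Suppose that $\ell\ge3$. Then $s\le1$ by \eqref{star}. The $k$ vertices of $I=S\setminus\{b\}$ meet all but $s$ hyperedges, so
\[
k^2+1\le m\le \sum_{x\in I}d(x)+s\le k^2+1 .
\]
Hence $m=k^2+1$, the vertices of $I$ are full and pairwise non-adjacent, and exactly one hyperedge $buw$ misses $I$.

Put $W=U\setminus\{u,w\}$. A vertex of $I$ is adjacent to all but one of the $2k+1$ vertices outside $I$, and by \eqref{free} the exception is $b$, $u$ or $w$. So every vertex of $W$ is adjacent to all of $I$, through $k$ different hyperedges. Thus all vertices other than $b,u,w$ are full. Since $t\ge\ell\ge3$, the inequality in \eqref{degsum} is strict, so one of $u,w$ is not full, say $u$.

Apart from $buw$, each hyperedge through $b$ or $u$ meets $I$, and so has at most one vertex in $W$. Therefore at most $(k-1)+(k-2)$ of the $2k-2$ vertices of $W$ are adjacent to $b$ or $u$. Choose $v'\in W$ adjacent to neither. It is full, and its only possible non-full neighbor is $w$. As $v$ is adjacent to both $u$ and $w$, the vertex $v'$ has fewer non-full neighbors than $v$, a contradiction.
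\end{proof}

By Claim \ref{two}, the count \eqref{star} finds $2k-2$ gaps, so $m=k^2+1$ and there are no other gaps. Let $a$ and $c$ be the neighbors of $b$ in $S$. Then every gap meets $\{a,b,c\}$. Let $abc'$ and $a'bc$ be the hyperedges joining $b$ to $a$ and $c$, where $a',c'\in U$ are distinct by linearity. The vertex $a'$ lies in none of the $s$ hyperedges above, so the pair $aa'$ was not counted in \eqref{star} and is not a gap. Thus $a$ is adjacent to $a'$ and $b$, and by \eqref{free} it is not adjacent to $c$.

\subsection{Identifying the hypergraph}\label{identify}

From here on we treat the two cases together.

\begin{claim}\label{types}
$H$ has type A in Case 1 and type B in Case 2.
\end{claim}

\begin{proof}
The $k-2$ vertices of $Z=S\setminus\{a,b,c\}$ lie in no gap, so by Claim \ref{maxdeg} each has neighborhood exactly $U$. Hence the only hyperedges with more than one vertex in $S$ are $abc$ in Case 1, and $a'bc$ and $abc'$ in Case 2. Every other hyperedge has the form $xyp$ with $x,y\in U$ and $p\in S$; regard it as an edge $xy$ of color $p$. We obtain a properly colored graph $G$ on $U$ in which each color in $Z$ forms a perfect matching.

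As $m=k^2+1$, the subgraph $D$ with colors $a,b,c$ has $2k$ edges in Case 1 and $2k-1$ edges in Case 2. By Claim \ref{maxdeg} its degrees are at most $2$, and in Case 2 the degrees of $a'$ and $c'$ are at most $1$. Summing degrees shows that all these bounds are attained. In Case 2, linearity forces the edges of $D$ at $a'$ and $c'$ to have colors $a$ and $c$, respectively.
\end{proof}

\begin{claim}\label{shape}
Either $k=3$ and $D$ contains a triangle, or else $G=K_{k,k}$ in type A and $G=K_{k,k}-a'c'$ in type B.
\end{claim}

\begin{proof}
If the edge $xy$ of a triangle $xyw$ in $G$ had a color $z\in Z$, then the hyperedge $xyz$ would lie in $N(w)$. So every triangle of $G$ is a component of $D$. Suppose there is one. Each of its vertices has $k-2$ further neighbors in $G$, and these are all different because no two triangles share an edge. Hence $3(k-2)\le 2k-3$, that is, $k=3$.

Suppose $G$ is triangle-free. It has a matching with $k\ge3$ edges and at most two vertices of degree less than $k$, so some edge has both ends of degree $k$. Their neighborhoods in $G$ are disjoint independent sets of size $k$, so $G\subseteq K_{k,k}$. In type A no edge is missing. In type B exactly one is missing, and it joins the two vertices $a',c'$ of degree $k-1$.
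\end{proof}

Let $H$ have type A. If $D$ contains a triangle, we have Construction \ref{c3}. Otherwise $G=K_{k,k}$. If three consecutive edges of $D$ had colors $p',p,p'$, with middle edge $xy$, then the hyperedge $xyp$ would lie in $N(p')$. So we have Construction \ref{c2}.

Let $H$ have type B. Applying \eqref{free} to $abc'$ and $a'bc$ shows that
\begin{equation}\label{sees}
\begin{gathered}
\text{no neighbor of $c'$ in $G$ sees both $a$ and $b$,}\\
\text{no neighbor of $a'$ in $G$ sees both $b$ and $c$.}
\end{gathered}
\end{equation}
If $D$ contains a triangle, this is the requirement of Construction \ref{c4}.

Otherwise $G=K_{k,k}-a'c'$, with parts $X\ni a'$ and $Y\ni c'$. Each vertex of $X\setminus\{a'\}$ is adjacent to $c'$ and sees two of the colors $a,b,c$, so by \eqref{sees} it sees $c$. Likewise each vertex of $Y\setminus\{c'\}$ sees $a$. Thus $a$ and $c$ each color exactly $k-1$ edges. This leaves one edge $x'y'$ of color $b$, where $x'\in X$ sees $c$ and $y'\in Y$ sees $a$. If $x'y'$ lay on a cycle of $D$, the rest of that cycle would be a path of odd length colored alternately by $a$ and $c$, and its first and last edges would have the same color. So $x'y'$ lies on the path from $a'$ to $c'$. Finally, if $a'y'$ or $c'x'$ were in $D$, then the hyperedge $a'y'a$ or $c'x'c$ would lie in $N(b)$. So we have Construction \ref{c1}.

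\section{Proof that the constructions are sail-free}\label{lower}

We begin with two observations. First, in Constructions \ref{c3} and \ref{c4} every edge of the perfect matching $G-D$ joins the two components of $D$. So every triangle of $G$ lies in $D$, and $a'c'\notin G$ in Construction \ref{c4}.

Second, in Construction \ref{c1} the vertex $x'$ sees $c$ and $y'$ sees $a$, just as in Construction \ref{c4}. Indeed, walk along $D$ from $a'$, and from $c'$, up to the nearer end of $x'y'$. The colors alternate, so in both walks every step into $X$ has color $c$ and every step into $Y$ has color $a$.

Now suppose that in one of the four constructions a hyperedge $h$ lies in $N(w)$. The four vertices of $K=h\cup\{w\}$ are pairwise adjacent, and at least one vertex of $h$ is outside $U$.

If only one vertex of $K$ is outside $U$, then $h=xyp$, where $xyw$ is a triangle of $G$ and $p$ is the color of $xy$. So we are in Construction \ref{c3} or \ref{c4}, and the triangle lies in $D$. Then $w$ does not see $p$ and is neither $a'$ nor $c'$. So $w$ is not adjacent to $p$, a contradiction.

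Hence at least two vertices of $K$ are outside $U$. They belong to $\{a,b,c\}$, since the vertices of $Z$ have all their neighbors in $U$. Moreover $K$ does not contain all of $a,b,c$: these have no common neighbor in type A, and $a$ is not adjacent to $c$ in type B. So $K=\{p,p',x,y\}$ with $p,p'\in\{a,b,c\}$ and $xy\in G$.

In type A the only hyperedge through $p$ and $p'$ is $abc$, so we may assume that $h=xyp$ and $w=p'$. Then $x$ and $y$ both see $p'$, and $D$ has three consecutive edges of colors $p',p,p'$. This happens in neither Construction \ref{c2} nor Construction \ref{c3}.

In type B, the descriptions of both constructions are symmetric under exchanging $a,a',x'$ with $c,c',y'$, so we may assume that $\{p,p'\}=\{a,b\}$. The neighbors of $b$ in $U$ are $a',c',x',y'$. Of these, $x'$ is not adjacent to $a$, because it sees $b$ and $c$. In both constructions $a'c',c'y'\notin G$, so $xy=a'y'$. The only hyperedge through $a$ and $b$ is $abc'$, so $h$ is $a'y'a$ or $a'y'b$. But $a'y'\notin D$ in both constructions, a contradiction. Thus all four constructions are sail-free.

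It remains to realize Construction \ref{c1} for each $k\ge3$. Take a Hamilton cycle $u_1u_2\dots u_{2k}$ of $K_{k,k}$ and put $a'=u_1$, $c'=u_2$, $y'=u_4$, $x'=u_5$. Delete $a'c'$ and give $x'y'$ the color $b$. Color the two remaining paths of the cycle alternately by $a$ and $c$, starting with $a$ at $a'$ and with $c$ at $c'$. By K\H{o}nig's theorem, the edges of a regular bipartite graph split into perfect matchings. So the edges off the cycle split into $k-2$ perfect matchings, which we color by the elements of $Z$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
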